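\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tm}{t_{\mathrm{mix}}}
\newcommand{\tmn}{t_{\mathrm{mix}}^{(n)}}
\renewcommand{\epsilon}{\varepsilon}

\title{Restart perturbations for reversible Markov chains:\\ a short proof of the trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_n$ be lazy reversible Markov chains with \textit{cutoff}, and allow each row of $P_n$ to change by $\alpha_n$ in total variation. Vial and Subramanian proved that if $\alpha_n$ times the mixing time tends to $c \in [0,\infty]$, then the largest possible change in the stationary distribution tends to $1-e^{-c}$, and \textit{restart perturbations} attain this limit. Their proof uses a comparison of mixing and hitting times, which rests on Starr's maximal inequality. We give a self-contained proof of about one page, based on one test function, a telescoping sum, and the inequality $\lambda^{u-1}(1-\lambda) \leq 1/u$. It uses no hitting times, maximal theorem, or spectral gap. The same estimate yields their theorem on \textit{pre-cutoff}. We also show that laziness can essentially be dropped, while reversibility cannot.
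\end{abstract}

\section{Introduction} \label{secIntro}

The transition probabilities of a Markov model are seldom known exactly, so one would like to know how far an error in them can move the stationary distribution. Suppose $P_n$ is a chain on $n$ states, and each row of a second chain $\tilde{P}_n$ lies within total variation distance $\alpha_n$ of the same row of $P_n$. How large can the distance $\|\pi_n - \tilde{\pi}_n\|$ between their stationary distributions be when $n$ is large?

Two notions enter the answer. One is the \textit{restart perturbation}, familiar from PageRank \cite{page}, which at each step is sent back to a fixed distribution with probability $\alpha_n$ and otherwise moves as $P_n$ does. The other is \textit{cutoff}, the property that the time $\tmn(\epsilon)$ needed to come within $\epsilon$ of stationarity does not depend on $\epsilon$ to first order. Vial and Subramanian \cite{vs} showed that, for lazy reversible chains with cutoff, the worst-case error tends to $0$, $1-e^{-c}$, or $1$, according as $\alpha_n \tmn(\epsilon)$ tends to $0$, $c \in (0,\infty)$, or $\infty$, and that restarts realize the worst case. The purpose of this paper is to give a simpler proof of this trichotomy.

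\subsection{Preview of main results}

We derive the trichotomy (Theorem \ref{thmTri}) from two inequalities for a single chain.
\begin{itemize}
\item Every perturbation of size $\alpha$ satisfies, for all $\delta \in (0,1)$,
\[
\|\pi - \tilde{\pi}\| \leq 1 - (1-\alpha)^{\tm(\delta)} + \delta .
\]
This is the easy half, and the inequality is from \cite{vs}.
\item If the chain is lazy and reversible and $\delta,\theta \in (0,1)$, then restarting at a suitable state gives
\begin{equation} \label{eqPreview}
\|\pi - \tilde{\pi}\| \geq (1-\delta)\left(1 - e^{-\theta \alpha \tm(1-\delta)}\right) - \frac{\sqrt{\delta}}{1-\theta} .
\end{equation}
This inequality and its proof are our main contribution.
\end{itemize}
Under cutoff, both bounds tend to $1-e^{-c}$ as $n \to \infty$, then $\delta \to 0$, then $\theta \to 1$. This handles the three regimes together.

The two inequalities also give the second theorem of \cite{vs}, which relates pre-cutoff to sensitivity to restarts (Theorem \ref{thmEquiv}). Finally, it was suggested in \cite{vs} that laziness and reversibility might both be unnecessary. We show that this is essentially right for laziness (Proposition \ref{propLazy}) but not for reversibility (Proposition \ref{propExample}). The proofs of the theorems do not depend on these two supplements.

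\subsection{Context of main results}

The lower bound in \cite{vs}, whose proof is the only earlier one we know of, is obtained in four stages. The error is bounded in terms of hitting times of large sets. These are compared with mixing times by an inequality of Basu, Hermon, and Peres \cite{bhp}, proved using Starr's maximal inequality \cite{starr}. The comparison loses a multiple of the relaxation time, which is then shown to be negligible under pre-cutoff. Last, a diagonal argument produces one sequence of perturbations.

None of these stages is needed here. We keep from \cite{bhp} the idea of maximizing $P^u 1_A$ over $u$. Our observation is that this maximum is itself a test function separating $\tilde{\pi}$ from $\pi$, and that it need only be taken over a window $(1-\theta)T \lesssim u < T$. On such a window the triangle inequality controls it. Section \ref{secRelated} describes the earlier ideas in more detail.

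\subsection{Organization}

Section \ref{secPrelim} fixes notation, and Section \ref{secResults} states the theorems. Section \ref{secExamples} gives examples concerning the hypotheses, and Section \ref{secRelated} reviews related work. The whole proof of the trichotomy is in Section \ref{secProofTri}. Section \ref{secProofEquiv} treats pre-cutoff, while Section \ref{secProofExample} and the appendix prove the supplements.

\section{Preliminaries} \label{secPrelim}

We mostly follow the notation of \cite{vs}. Distributions on $[n] = \{1,\ldots,n\}$ are row vectors and functions are column vectors, so $\mu g$ is the mean of $g$ under $\mu$. We write $e_x$ for the point mass at $x$ and $1_A$ for the indicator of $A$. Total variation distance $\|\mu-\nu\| = \frac12 \sum_i |\mu(i)-\nu(i)|$ has the equivalent forms
\begin{equation} \label{eqTV}
\|\mu - \nu\| = \max_{A \subset [n]} \big(\mu(A) - \nu(A)\big) = \max_{g : [n] \to [0,1]} (\mu g - \nu g) = 1 - \sum_{i} \min\{\mu(i),\nu(i)\} .
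\end{equation}

Let $\mathcal{E}_n$ be the set of irreducible aperiodic transition matrices on $[n]$, and let $P_n \in \mathcal{E}_n$ have stationary distribution $\pi_n$. The chain is \textit{lazy} if $P_n(i,i) \geq 1/2$ for all $i$, and \textit{reversible} if $\pi_n(i)P_n(i,j) = \pi_n(j)P_n(j,i)$ for all $i,j$. For integers $t \geq 0$ and $\epsilon \in (0,1)$, set
\[
d_n(t) = \max_{x \in [n]} \|e_x P_n^t - \pi_n\| , \qquad \tmn(\epsilon) = \min\{t \geq 0 : d_n(t) \leq \epsilon\} .
\]
The mixing time is nonincreasing in $\epsilon$. For fixed $\epsilon$ it is positive for large $n$, as $d_n(0) \geq 1-1/n$. Put
\[
K = \sup_{\eta \in (0,1/2)} \limsup_{n \to \infty} \frac{\tmn(\eta)}{\tmn(1-\eta)} \in [1,\infty] .
\]
The sequence $\{P_n\}$ has \textit{cutoff} if $K = 1$ and \textit{pre-cutoff} if $K < \infty$. Any two points of $(0,1)$ lie in a common interval $[\eta,1-\eta]$, so
\begin{equation} \label{eqRatio}
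\limsup_{n \to \infty} \frac{\tmn(\gamma)}{\tmn(\gamma')} \leq K \quad \forall\ \gamma,\gamma' \in (0,1) .
\end{equation}

For $\alpha \in (0,1)$, the admissible perturbations form the set
\[
B(P_n,\alpha) = \Big\{ \tilde{P}_n \in \mathcal{E}_n : \max_{i \in [n]} \|e_i P_n - e_i \tilde{P}_n\| \leq \alpha \Big\} ,
\]
and $\tilde{\pi}_n$ denotes the stationary distribution of $\tilde{P}_n$. Given a distribution $\sigma$, the \textit{restart perturbation} $P_{\alpha,\sigma} \in B(P_n,\alpha)$ has entries $(1-\alpha)P_n(i,j) + \alpha\sigma(j)$. Its stationary distribution solves $\pi_{\alpha,\sigma} = \alpha\sigma + (1-\alpha)\pi_{\alpha,\sigma}P_n$. Iterating this equation gives the standard formula
\begin{equation} \label{eqRestart}
\pi_{\alpha,\sigma} = \sum_{k=0}^{\infty} \alpha(1-\alpha)^k \sigma P_n^k .
\end{equation}
Finally, the worst errors over restarts at a single state and over all perturbations are
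\[
R_n(\alpha) = \max_{x \in [n]} \|\pi_n - \pi_{\alpha,e_x}\| , \qquad W_n(\alpha) = \sup_{\tilde{P}_n \in B(P_n,\alpha)} \|\pi_n - \tilde{\pi}_n\| .
\]
Thus $R_n(\alpha) \leq W_n(\alpha) \leq 1$. We omit the index $n$ when only one chain is involved.

\section{Main results} \label{secResults}

\subsection{Trichotomy}

The following is Theorem 1 of \cite{vs}. We use the convention $e^{-\infty} = 0$.

\begin{theorem}[Trichotomy] \label{thmTri}
Let $P_n \in \mathcal{E}_n$ be lazy and reversible for each $n$, and suppose $\{P_n\}$ has cutoff. Let $\alpha_n \in (0,1)$ satisfy $\alpha_n \tmn(\epsilon) \to c \in [0,\infty]$ for some fixed $\epsilon \in (0,1)$. Then
\begin{equation} \label{eqMain}
\lim_{n \to \infty} R_n(\alpha_n) = \lim_{n \to \infty} W_n(\alpha_n) = 1 - e^{-c} .
\end{equation}
In particular:
\begin{itemize}
\item If $c = 0$, then $\|\pi_n - \tilde{\pi}_n\| \to 0$ for every sequence $\tilde{P}_n \in B(P_n,\alpha_n)$.
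\item If $c \in (0,\infty)$, then $\limsup_n \|\pi_n - \tilde{\pi}_n\| \leq 1-e^{-c}$ for every such sequence, and some sequence of restart perturbations $\tilde{P}_n = P_{\alpha_n,\sigma_n}$ has $\|\pi_n - \tilde{\pi}_n\| \to 1-e^{-c}$.
\item If $c = \infty$, then some sequence $\tilde{P}_n = P_{\alpha_n,\sigma_n}$ has $\|\pi_n - \tilde{\pi}_n\| \to 1$.
\end{itemize}
\end{theorem}

The three cases follow from \eqref{eqMain} by taking $\sigma_n = e_{x_n}$, where $x_n$ attains the maximum in $R_n(\alpha_n)$. We prove \eqref{eqMain} in Section \ref{secProofTri}. The ideas are as follows.
\begin{itemize}
\item For the upper bound, the two chains share a fraction $1-\alpha$ of their mass at each step, and hence a fraction $(1-\alpha)^t$ after $t$ steps.
\item For the lower bound, take a state $x$ and a set $A$ of small stationary measure such that the chain from $x$ is likely to be in $A$ just before the mixing time $T$. Let $g(y)$ be the best chance of being in $A$ after $u$ steps from $y$, over $(1-\theta)T \lesssim u < T$. The mean of $g$ stays near $1$ for $\theta T$ steps after each restart at $x$. Its mean under $\pi$ is small, because $P^u 1_A$ varies slowly with $u$.
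\end{itemize}

\subsection{Pre-cutoff ``equivalence''}

Following \cite{vs}, say that a family $\{\alpha_{n,\epsilon}\}_{n \in \N, \epsilon \in (0,1/2)} \subset (0,1)$ \textit{coincides with the mixing times} if
\begin{equation} \label{eqCoinA}
\sup_{\epsilon \in (0,1/2)} \liminf_{n \to \infty} \alpha_{n,\epsilon} \tmn(\epsilon) = \infty
\end{equation}
and, for all $n$ and all $0 < \delta \leq \epsilon < 1/2$,
\begin{equation} \label{eqCoinB}
\alpha_{n,\epsilon} \leq \alpha_{n,\delta} , \qquad \alpha_{n,\delta}\, \tmn(1-\delta) \leq \alpha_{n,\epsilon}\, \tmn(1-\epsilon) .
\end{equation}
(We have cleared the denominators used in \cite{vs}, since a mixing time can be zero.)

\begin{condition} \label{condSens}
Whenever $\{\alpha_{n,\epsilon}\}$ coincides with the mixing times, there are distributions $\sigma_{n,\epsilon}$ on $[n]$ such that $\|\pi_n - \pi_{\alpha_{n,\epsilon},\sigma_{n,\epsilon}}\| \to 1$ for every $\epsilon \in (0,1/2)$.
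\end{condition}

The next result is Theorem 2 of \cite{vs}. We prove it in Section \ref{secProofEquiv}.

\begin{theorem}[Pre-cutoff ``equivalence''] \label{thmEquiv}
Let $P_n \in \mathcal{E}_n$ be lazy and reversible for each $n$. Condition \ref{condSens} holds if $\{P_n\}$ has pre-cutoff, and it fails if
\begin{equation} \label{eqNoPre}
\sup_{\epsilon \in (0,1/2)} \liminf_{n \to \infty} \frac{\tmn(\epsilon)}{\tmn(1-\epsilon)} = \infty .
\end{equation}
\end{theorem}

\section{Illustrative examples} \label{secExamples}

\subsection{Laziness}

A small change to the proof, given in Appendix \ref{appLazy}, shows that laziness matters very little.

\begin{proposition} \label{propLazy}
Theorem \ref{thmEquiv} holds without laziness. So does Theorem \ref{thmTri}, provided one assumes $\alpha_n \to 0$ in the case $c \in (0,\infty)$.
\end{proposition}

The proviso cannot be omitted. If every entry of $P_n$ is $1/n$, then $\tmn(\epsilon) = 1$ for large $n$, so cutoff holds. With $\alpha_n = 1/2$ we have $c = 1/2$, but $R_n(\alpha_n) \to 1/2 > 1-e^{-1/2}$.

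\subsection{Reversibility}

Our second example is a rotation with rare jumps. For $n \geq 2$, let $k$ be the largest positive integer with $k^{k(2k+2)} \leq n^{1/8}$, so that $k \to \infty$ with $n$. Set
\[
b = k^{2k+2}, \qquad \ell = \lfloor n/b^k \rfloor , \qquad q = n^{-3/2} .
\]
Let $P_n$ be the random walk on $\Z/n\Z$ whose increment is
\begin{itemize}
\item $0$ with probability $1/2$;
\item $1$ with probability $1/2 - q$ (a \textit{unit step});
\item $U + \ell b^{i-1} V$ with probability $q/k$, for each $i \in [k]$ (a \textit{jump of type $i$}). Here $U$ and $V$ are fresh independent uniform samples from $\{0,\ldots,\ell-1\}$ and $\{0,\ldots,b-1\}$.
\end{itemize}
This chain is lazy and irreducible, and $\pi_n$ is uniform. It mixes once all types of jump have occurred, which produces cutoff. The much faster rotation, however, keeps the stationary distribution in place.

\begin{proposition} \label{propExample}
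These chains have cutoff. For $\alpha_n = n^{-5/4}$ and every $\epsilon \in (0,1)$, they satisfy $\alpha_n \tmn(\epsilon) \to \infty$ and yet $W_n(\alpha_n) \to 0$. Hence Theorem \ref{thmTri} is false without reversibility.
\end{proposition}

The proof is in Section \ref{secProofExample}.

\section{Related work} \label{secRelated}

Both theorems are due to Vial and Subramanian \cite{vs}. So is Lemma \ref{lemUpper}, and our proof of it is their coupling written with matrices. The deduction of Theorem \ref{thmEquiv} from the two bounds also follows their outline. Related trichotomies were found for walks on dynamic random graphs \cite{avena} and for PageRank on sparse random digraphs \cite{cq}. For those digraphs, Caputo and Quattropani \cite{cq} also note that restarting at one vertex gives error tending to $1$ when $c = \infty$.

Two papers are closest to our lower bound in technique. Basu, Hermon, and Peres \cite{bhp} start from the same pair $(x,A)$ as we do. They apply Starr's inequality \cite{starr} and the spectral gap to $\sup_{u \geq s} |P^u 1_A - \pi(A)|$, and obtain a large set that is slow to be hit from $x$. A recent version of this argument, by Chen and Peres \cite[Lemma A.6]{cp}, also goes through a maximal inequality. Hermon and Peres \cite{hp}, when comparing continuous-time, lazy, and averaged chains, telescope $P^u 1_A$ over a time window. They control the increments by a maximal inequality of Stein \cite{stein}. We telescope in the same way but bound each increment separately, using only the classical estimate $\|P^u - P^{u-1}\|_{2 \to 2} \leq 1/u$.

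By \eqref{eqRestart}, $R_n(\alpha)$ is the distance from stationarity at a geometric time. Building on work of Aldous \cite{aldous}, Peres and Sousi \cite{ps} showed that, for reversible chains, the resulting notion of mixing time agrees with the lazy mixing time up to constant factors. Such a comparison does not identify the limit $1-e^{-c}$. The biased cycle is the usual obstruction to results of this kind for non-reversible chains; see, for example, \cite{hermon,hp}. Our example adds a coupon collector mechanism to it in order to create cutoff.

\section{Proof of Theorem \ref{thmTri}} \label{secProofTri}

\subsection{Upper bound}

\begin{lemma} \label{lemUpper}
For any $P \in \mathcal{E}_n$ and $\alpha,\delta \in (0,1)$, we have $W(\alpha) \leq 1 - (1-\alpha)^{\tm(\delta)} + \delta$.
\end{lemma}

\begin{proof}
Let $t = \tm(\delta)$ and $\tilde{P} \in B(P,\alpha)$. By \eqref{eqTV}, the entrywise minimum $Q$ of $P$ and $\tilde{P}$ has row sums at least $1-\alpha$. So $\tilde{\pi}Q^t$ has mass at least $(1-\alpha)^t$, and it lies entrywise below both $\tilde{\pi}\tilde{P}^t = \tilde{\pi}$ and $\tilde{\pi}P^t$. By \eqref{eqTV} again, $\|\tilde{\pi} - \tilde{\pi}P^t\| \leq 1-(1-\alpha)^t$. Convexity gives $\|\tilde{\pi}P^t - \pi\| \leq d(t) \leq \delta$. Add the two bounds.
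\end{proof}

\subsection{Lower bound}

\begin{lemma} \label{lemLower}
For any lazy reversible $P \in \mathcal{E}_n$ and $\alpha,\delta,\theta \in (0,1)$,
\[
R(\alpha) \geq (1-\delta)\left(1 - e^{-\theta\alpha \tm(1-\delta)}\right) - \frac{\sqrt{\delta}}{1-\theta} .
\]
\end{lemma}

\begin{proof}
Let $T = \tm(1-\delta)$. The claim is trivial if $T = 0$. Otherwise $d(T-1) > 1-\delta$, so there are a state $x$ and a set $A$ with
\[
P^{T-1}(x,A) > 1-\delta , \qquad \pi(A) < \delta .
\]
Put $s = \lceil \theta T \rceil \leq T$, and define functions from $[n]$ to $[0,1]$ by
\[
f_u = P^u 1_A , \qquad g = \max_{T-s \leq u \leq T-1} f_u .
\]
By \eqref{eqTV}, $R(\alpha) \geq \pi_{\alpha,e_x} g - \pi g$. We estimate the two means in turn.

For $0 \leq k < s$ we have $e_x P^k g \geq e_x P^k f_{T-1-k} = P^{T-1}(x,A) > 1-\delta$. Hence, by \eqref{eqRestart},
\[
\pi_{\alpha,e_x} g \geq (1-\delta)\big(1 - (1-\alpha)^s\big) \geq (1-\delta)\big(1 - e^{-\theta\alpha T}\big) .
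\]

Since $P$ is reversible and lazy, it is self-adjoint on $L^2(\pi)$ with eigenvalues in $[0,1]$. For $\lambda \in [0,1]$ and $u \geq 1$,
\begin{equation} \label{eqScalar}
u\lambda^{u-1}(1-\lambda) \leq (1 + \lambda + \cdots + \lambda^{u-1})(1-\lambda) \leq 1 .
\end{equation}
So $P^{u-1}(I-P)$ has norm at most $1/u$ on $L^2(\pi)$, and by Cauchy--Schwarz,
\[
\pi |f_u - f_{u-1}| \leq \|P^{u-1}(I-P)1_A\|_{L^2(\pi)} \leq \frac{\sqrt{\pi(A)}}{u} \leq \frac{\sqrt{\delta}}{u} .
\]
Now $g \leq f_{T-s} + \sum_{u=T-s+1}^{T-1} |f_u - f_{u-1}|$ pointwise. The sum has $s-1 < \theta T$ terms, each with $u > (1-\theta)T$. Also $\pi f_{T-s} = \pi(A) < \delta$. Therefore
\[
\pi g \leq \delta + \frac{\theta}{1-\theta}\sqrt{\delta} \leq \frac{\sqrt{\delta}}{1-\theta} . \qedhere
\]
\end{proof}

\subsection{Passing to the limit}

By cutoff and \eqref{eqRatio}, $\alpha_n \tmn(\gamma) \to c$ for every $\gamma \in (0,1)$. Lemma \ref{lemLower} thus gives
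\[
\liminf_{n \to \infty} R_n(\alpha_n) \geq (1-\delta)\big(1-e^{-\theta c}\big) - \frac{\sqrt{\delta}}{1-\theta} .
\]
Letting $\delta \to 0$ and then $\theta \to 1$, we get $\liminf_n R_n(\alpha_n) \geq 1-e^{-c}$.

It remains to show $\limsup_n W_n(\alpha_n) \leq 1-e^{-c}$, and we may assume $c < \infty$. Starting the lazy chain at a state of stationary mass at most $1/n$ shows $d_n(t) \geq 2^{-t} - 1/n$. So $\tmn(2^{-m}) \geq m$ whenever $n > 2^m$. It follows that $\limsup_n \alpha_n \leq c/m$ for every $m \geq 1$, that is, $\alpha_n \to 0$. Hence $(1-\alpha_n)^{\tmn(\delta)} \to e^{-c}$, and Lemma \ref{lemUpper} gives $\limsup_n W_n(\alpha_n) \leq 1-e^{-c}+\delta$. Let $\delta \to 0$. Since $R_n \leq W_n$, this proves \eqref{eqMain}. \qed

\section{Proof of Theorem \ref{thmEquiv}} \label{secProofEquiv}

Suppose $K < \infty$ and $\{\alpha_{n,\epsilon}\}$ coincides with the mixing times. Fix $\epsilon \in (0,1/2)$. For every $\gamma \in (0,1/2)$,
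\[
\alpha_{n,\epsilon}\, \tmn(\epsilon) \geq \alpha_{n,\gamma}\, \tmn(1-\gamma) .
\]
This follows from monotonicity of the mixing times, together with the first part of \eqref{eqCoinB} if $\gamma \geq \epsilon$ and the second part if $\gamma < \epsilon$. By \eqref{eqRatio},
\[
\liminf_{n \to \infty} \alpha_{n,\epsilon}\, \tmn(\epsilon) \geq K^{-1} \liminf_{n \to \infty} \alpha_{n,\gamma}\, \tmn(\gamma) .
\]
Taking the supremum over $\gamma$ and using \eqref{eqCoinA}, we see that the left side is infinite. By \eqref{eqRatio} again, $\alpha_{n,\epsilon}\, \tmn(1-\delta) \to \infty$ for every $\delta \in (0,1)$. Lemma \ref{lemLower} with $\theta = 1/2$ then gives $\liminf_n R_n(\alpha_{n,\epsilon}) \geq 1-\delta-2\sqrt{\delta}$. Thus $R_n(\alpha_{n,\epsilon}) \to 1$, and Condition \ref{condSens} holds.

Now suppose \eqref{eqNoPre} holds, and set
\[
\alpha_{n,\epsilon} = \frac{1}{8\max\{\tmn(1-\epsilon),1\}} .
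\]
Then \eqref{eqCoinA} follows from \eqref{eqNoPre}, and \eqref{eqCoinB} follows from monotonicity. By Lemma \ref{lemUpper} with $\delta = 3/4$ and Bernoulli's inequality,
\[
W_n(\alpha_{n,1/4}) \leq \alpha_{n,1/4}\, \tmn(3/4) + \frac34 \leq \frac78
\]
for all $n$. So Condition \ref{condSens} fails. \qed

\section{Analysis of the rotation with rare jumps} \label{secProofExample}

Here we prove Proposition \ref{propExample}.

\subsection{Mixing}

Let $\tau_n = (k \log k)/q$ and $t = \lfloor \beta\tau_n \rfloor$, with $\beta > 0$ fixed. By translation invariance we may start the walk $X$ at $0$. Let $M$ be the number of jump types that do not occur in the first $t$ steps. Then
\[
\E M = k(1-q/k)^t = k^{1-\beta+o(1)} .
\]
Since $(1-2q/k)^t \leq (1-q/k)^{2t}$, the variance of $M$ is at most $\E M$. Thus $\P(M = 0)$ tends to $1$ if $\beta > 1$, and to $0$ if $\beta < 1$.

Let $\beta > 1$. Condition on the kind of each of the first $t$ steps, including the jump types, and suppose $M = 0$. Take $U$ from the first jump and $V_i$ from the first jump of type $i$. Then $X(t)$ is the sum of $U + \ell\sum_{i=1}^k b^{i-1}V_i$ and an independent variable. The first summand is uniform on $\{0,\ldots,\ell b^k - 1\}$, so its law is within $b^k/n$ of $\pi_n$. Adding an independent variable cannot increase this distance. Hence $d_n(t) \leq \P(M > 0) + b^k/n \to 0$.

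Let $\beta < 1$. With probability tending to $1$, all of the following hold:
\begin{itemize}
\item Some type of jump has not occurred.
\item There are at most $k^2$ jumps (by Markov's inequality, as $qt \leq k\log k$).
\item The number of unit steps is within $\ell$ of its mean (by Chebyshev's inequality, as $t \leq n^{13/8}$ and $\ell \geq n^{7/8}-1$).
\end{itemize}
On this event, the unit steps and the $U$'s sum to one of at most $3k^2\ell$ fixed integers. The $V$'s of each type sum to an element of $\{0,\ldots,k^2b-1\}$, and for one of the $k$ types this sum is zero. So $X(t)$ lies in a deterministic set of size at most
\[
k \cdot 3k^2\ell \cdot (k^2 b)^{k-1} \leq 3k^{2k+1}\, \frac{n}{b} = \frac{3n}{k} .
\]
Hence $d_n(t) \to 1$.

Since $d_n$ is nonincreasing, $\tmn(\epsilon)/\tau_n \to 1$ for every $\epsilon \in (0,1)$. So cutoff holds. Moreover $\alpha_n\tau_n = n^{1/4}k\log k \to \infty$.

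\subsection{Perturbation}

Let $L$ be the walk whose increment is $0$ or $1$ with equal probability. If $\tilde{P}_n \in B(P_n,\alpha_n)$, then each row of $\tilde{P}_n$ is within $\alpha_n + q$ of the same row of $L$. Therefore
\[
\frac14 \sum_{j \in \Z/n\Z} |\tilde{\pi}_n(j) - \tilde{\pi}_n(j-1)| = \|\tilde{\pi}_n - \tilde{\pi}_n L\| = \|\tilde{\pi}_n\tilde{P}_n - \tilde{\pi}_n L\| \leq \alpha_n + q .
\]
So any two entries of $\tilde{\pi}_n$ differ by at most $4(\alpha_n+q)$, and each is within that amount of their average $1/n$. This gives $W_n(\alpha_n) \leq 2n(\alpha_n + q) \to 0$. \qed

\appendix

\section{Proof of Proposition \ref{propLazy}} \label{appLazy}

Suppose $P$ is reversible but not necessarily lazy. In the proof of Lemma \ref{lemLower}, telescope in steps of two:
\[
g \leq f_{T-s} + f_{T-s+1} + \sum_{u=T-s+2}^{T-1} |f_u - f_{u-2}| .
\]
For $\lambda \in [-1,1]$ and $u \geq 2$, \eqref{eqScalar} gives
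\[
|\lambda|^{u-2}(1-\lambda^2) \leq 2|\lambda|^{u-2}(1-|\lambda|) \leq \frac{2}{u-1} ,
\]
so $\pi|f_u - f_{u-2}| \leq 2\sqrt{\delta}/(u-1)$. The sum has fewer than $\theta T$ terms, each with $u-1 > (1-\theta)T$. Hence $\pi g \leq 2\sqrt{\delta}/(1-\theta)$, and Lemma \ref{lemLower} holds with its last term doubled. This does not affect any limit as $\delta \to 0$.

The only other use of laziness was to show $\alpha_n \to 0$ when $c < \infty$. For $c \in (0,\infty)$ this is now assumed. For $c = 0$ it holds because $\tmn(\epsilon) \geq 1$ for large $n$. \qed

\end{document}
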